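# ANALYTICITY ON TRANSLATES OF A JORDAN CURVE WITHOUT SYMMETRY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $D$ be a Jordan domain with $(\overline D-ir)\cap(\overline D+ir)=\emptyset$, and let $f$ be a continuous function on $K=\bigcup\{\overline D+it:|t|\le r\}$ which extends holomorphically from each curve $bD+it$, $|t|\le r$. Globevnik proved that $f$ is holomorphic on $\operatorname{Int}K$ if $bD$ is real analytic and symmetric about the real axis, and he asked whether the symmetry is needed. We show that either assumption can be dropped, but not both. The conclusion holds for every piecewise real analytic curve, every convex curve and every symmetric curve, and it fails for a curve of class $C^\infty$. It holds for all Jordan curves if $f$ is Hölder continuous with exponent greater than $1/2$, and it can fail for the exponent $1/2$.

## 1. Introduction

Let $\Delta(a,\rho)$ be the open disc of center $a$ and radius $\rho$, and let $\Delta$ be the unit disc. Throughout, $D$ is a bounded Jordan domain. A function *extends holomorphically from* $bD$ if it agrees on $bD$ with a function continuous on $\overline D$ and holomorphic on $D$. Suppose that a continuous function extends holomorphically from $bD+it$ for all $t$ in a long interval. For which $D$ does it have to be holomorphic?

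When $D$ is a disc, this *strip problem* was solved for real analytic functions by M. Agranovsky and J. Globevnik [AG] and by L. Ehrenpreis [E]. A. Tumanov solved it for continuous functions [T1] and went on to general families of circles [T2]. Globevnik [G2] treated continuous functions and real analytic curves symmetric about the real axis, and posed the problem of removing the symmetry.

Agranovsky [A] obtained a theorem for regular real analytic families of curves with no symmetry, but it requires the function to be real analytic. M. Lawrence [La1, La2] treated $L^p$ functions for circles, ellipses and certain perturbations of ellipses, with $p>2$, or with smaller $p$ and a heavier weight. In [La2] he asks whether the strip theorem holds for strictly convex curves of class $C^2$. He also leaves open the case $p=2$ without the heavier weight, even for the circle.

The proofs in [T2, G2, La2] lift the holomorphic extensions to a CR function on a hypersurface in $\mathbb C^2$. This function is then continued by the method of H. Lewy [Le]. The hypersurface comes from an equation of the curve or, in [G2], from its symmetry. In the present paper we replace the hypersurface by an $L^2$ estimate and a duality argument. This solves Globevnik's problem, answers Lawrence's first question for continuous functions, and settles his case $p=2$.

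## 2. The main results

Write $z=x+iy$. Call a point $x_0+iy_0\in bD$ *regular* if, near this point, $bD$ is the graph $y=A(x)$ of a Lipschitz function whose derivative has an essential limit at $x_0$. Call $bD$ *tame* if its nonregular points lie on at most countably many vertical lines. The following curves are tame:

- piecewise real analytic curves, with corners, cusps and vertical sides allowed;
- $C^1$ curves with at most countably many vertical tangent lines;
- all convex curves, since a monotone function has at most countably many jumps.

**Theorem 2.1.** *Let $r>0$ satisfy $(\overline D-ir)\cap(\overline D+ir)=\emptyset$. Let $f$ be a continuous function on $K=\bigcup\{bD+it:|t|\le r\}$ which extends holomorphically from $bD+it$ whenever $|t|\le r$. Assume one of the following:*

(i) *$bD$ is tame;*

(ii) *$f$ is Hölder continuous with an exponent greater than $1/2$;*

(iii) *$D$ is symmetric about the real axis.*

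*Then $f$ is holomorphic on $\operatorname{Int}K$.*

No regularity of $bD$ is assumed in (ii) and (iii). Case (i) also contains Theorem 2.2 of [G2], and shows that each of the two families of curves used there suffices on its own.

In the first two cases the extreme translates may overlap.

**Theorem 2.2.** *Let $r>0$ satisfy*
$$\bigcap\{\overline D+it:|t|\le r\}=\emptyset. \tag{2.1}$$
*Let $f$ be a continuous function on $K$ which extends holomorphically from $bD+it$ whenever $|t|\le r$. If* (i) *or* (ii) *holds, then $f$ is holomorphic on $G=\bigcup\{D+it:|t|\le r\}$.*

Condition (2.1) says that $\overline D$ contains no vertical segment of length $2r$. It implies that $K=\bigcup\{\overline D+it:|t|\le r\}$. For $D=\Delta$ it is also necessary, as the function $z^2/\overline z$ shows [G2].

**Theorem 2.3.** *Let $D$ be convex, with a $C^2$ boundary whose curvature is nonzero where the tangent is vertical. Let $1<p<\infty$, and let $f$ be a Borel function on the strip $bD+i\mathbb R$ such that $t\mapsto\int_{bD}|f(\zeta+it)|^p|d\zeta|$ is locally integrable. Suppose that for almost every $t$, $f(\cdot+it)|bD$ is the boundary function of an element of the Hardy space $H^p(D)$. Then $f$ agrees almost everywhere with a function holomorphic on the open strip.*

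Some assumption like (i), (ii) or (iii) is needed.

**Theorem 2.4.** *There are a Jordan domain $D$ and a nonconstant continuous function $f$ on $bD+i\mathbb R$, depending only on $\operatorname{Re}z$, which extends holomorphically from $bD+it$ for every real $t$. One can arrange either of the following:*

(a) *$bD$ is of class $C^\infty$;*

(b) *$f$ is Hölder continuous with exponent $1/2$.*

## 3. From symmetric curves to general curves

We first outline the argument. Let $g(\cdot,t)$ be the holomorphic extension of $f(\cdot+it)$ from $bD$. For a suitably supported test function $\psi$, the average
$$v(\zeta)=\int g(\zeta,t)\psi(\zeta+it)\,dt$$
has equal values at the two ends of each vertical chord of $D$. So $v|bD$ winds around no point. Applying the argument principle to such averages is an idea from [AV] and [G1], where the averages are holomorphic. Ours are not, because $\psi$ has compact support. Still, if $v(bD)$ has zero area, a degree argument bounds the gradient of $v$ by $\overline\partial v$ in $L^2$.

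By duality this bound produces a weight $\phi$ on $D$. The integrals of $\phi g$ along vertical chords are holomorphic in $z=\zeta+it$ outside a strip of width $2\varepsilon$. As in Lewy's argument, they vanish there because the chords eventually become empty. The norm of $\phi$ is $O(1/\varepsilon)$, while $\overline\partial\psi$ can be made $O(\varepsilon^2)$ on the strip. Letting $\varepsilon\to0$ gives $g(\zeta,t)=f(\zeta+it)$.

Below, $m$ denotes area and $\|\cdot\|$ the norm of $L^2(D)$. Condition (2.1) is assumed in Sections 4, 6 and 7.

## 4. The polygon $P$

We organize the vertical chords of $D$ by means of a polygon. Consider the closed squares of the grid with vertices $\delta(\mathbb Z+i\mathbb Z)$. A finite union $P$ of such squares is *admissible* if $\overline D\subset P$, the set $\mathbb C\setminus P$ is connected, and $P$ contains no vertical segment of length $2r$.

A *block* is a component of $P\cap\{j\delta<x<(j+1)\delta\}$, and a *joint* is a component of $P\cap\{x=j\delta\}$, where $j\in\mathbb Z$. Each block is adjacent to one joint on its left and one on its right. So the joints are the vertices, and the blocks the edges, of a finite graph.

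*This graph has no cycles.* A cycle through a block $B$ would give a closed polygonal path in $P$ which crosses the vertical middle segment of $B$ exactly once. Its winding numbers about two points just above and just below this segment would differ. But both points lie in the connected set $\mathbb C\setminus P$.

The *star* of a joint is the union of the joint and the adjacent blocks. It is a component of $P\cap\{(j-1)\delta<x<(j+1)\delta\}$. A *piece* is a block or a star. Thus a piece $S$ is an open and closed subset of $P\cap\{x\in J_S\}$, where $J_S$ is the corresponding open interval of length $\delta$ or $2\delta$. Its projection to the $y$-axis is an interval $[c_S,d_S]$ of length less than $2r$. Define the nonempty open rectangle
$$R_S=\{x+iy:\ x\in J_S,\ d_S-r<y<c_S+r\}.$$
If $\zeta\in S$ and $\zeta+it\in R_S$, then $|t|<r$. If $B$ is a block of a star $S$, then
$$R_S\cap\{x\in J_B\}\subset R_B. \tag{4.1}$$

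**Proposition 4.1.** *Given $t_0\in(-r,r)$, there are an admissible $P$, a block $B$ and a point $\zeta\in D\cap B$ such that $\zeta+it_0\in R_B$. If $\overline D\subset\{|y|<r\}$, then $P$ can be chosen to be a rectangle.*

**Proof.** For $\delta=2^{-n}$ let $P_n^0$ be the union of the squares that meet $D$. Let $P_n$ be obtained by adding the bounded components of its complement. The sets $P_n$ are unions of squares. They decrease to $\overline D$, since $\mathbb C\setminus\overline D$ is connected. By (2.1) and compactness there is an $L<2r$ such that, for large $n$, $P_n$ contains no vertical segment of length $L$. Take $P=P_n$ with $n$ so large that also $2\delta<\min\{2r-L,\ r-|t_0|\}$.

Let $B$ be a block in the leftmost column of $P$. No square was added in this column, so every square of $B$ meets $D$. The interval
$$I=(d_B-r-t_0,\ c_B+r-t_0)$$
is longer than $2\delta$, begins below $d_B-2\delta$, and ends above $c_B+2\delta$. Hence it contains the projection to the $y$-axis of a square of $B$. Any $\zeta\in D$ in the interior of this square will do.

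If $\overline D\subset\{|y|<r\}$, let $P$ be the smallest grid rectangle containing $P_n^0$. For large $n$ its height is less than a fixed $L<2r$. All blocks give the same interval $I$, which, as before, contains the projection of a row of squares. Since $D$ is connected, every row contains a square that meets $D$. This completes the proof.

In case (iii) of Theorem 2.1 we do have $\overline D\subset\{|y|<r\}$. Otherwise $\overline D$ would contain a point $\zeta$ with $\operatorname{Im}\zeta=r$, and hence also $\overline\zeta=\zeta-2ir$. In this case we always take $P$ to be a rectangle.

## 5. Regularity of boundary values

Let $\gamma(x)=c(x+\mu(x))$, where $c\in\mathbb C\setminus\{0\}$ and $\mu:\mathbb R\to\mathbb C$ is Lipschitz with $|\mu'|\le\eta<1/2$. We call such a curve *$\eta$-flat*. Put
$$\mathcal C_\gamma k(z)=\frac1{2\pi i}\int_{\mathbb R}\frac{k(\tau)\gamma'(\tau)}{\gamma(\tau)-z}\,d\tau ,$$
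and let $C_\gamma k(x)$ be the principal value of this integral at $z=\gamma(x)$.

We use two known facts, valid for $1<q<\infty$ [C, CMM].

- The singular integral with kernel $(\mu(\tau)-\mu(x))^n/(\tau-x)^{n+1}$ has norm at most $M_q^{n+1}\eta^n$ on $L^q(\mathbb R)$, where $M_q$ depends only on $q$.
- For $k\in L^q$, the boundary values of $\mathcal C_\gamma k$ from the left and from the right of $\gamma$ exist almost everywhere and in $L^q$. They equal $C_\gamma k+k/2$ and $C_\gamma k-k/2$, respectively.

For $0<s<1$ let $W^{s,q}$ be the fractional Sobolev space on $\mathbb R$, that is, the real interpolation space $(L^q,W^{1,q})_{s,q}$. Its elements are continuous if $sq>1$. The next proposition rests on the classical reduction of a boundary problem with a shift to a singular integral equation; compare [D].

**Proposition 5.1.** *Given $p,q\in(1,\infty)$ and $s\in(0,1)$, there is an $\eta>0$ with the following property. Let $\gamma_1,\gamma_2$ be $\eta$-flat and let $k\in L^p(\mathbb R)$. Suppose that $\mathcal C_{\gamma_1}k=N_1$ on the right of $\gamma_1$ and $\mathcal C_{\gamma_2}k=N_2$ on the left of $\gamma_2$. Suppose that $N_1,N_2$ are Hölder continuous on $\mathbb C$ with an exponent greater than $s$, are holomorphic near $\infty$, and vanish at $\infty$. Then $k\in W^{s,q}$.*

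**Proof.** Let $C_0$ be the operator corresponding to $\mu=0$. Expanding the kernel in a geometric series shows that $C_\gamma-C_0$ has norm $O(\eta)$ on $L^p$ and on $L^q$. For $u\in C_c^\infty(\mathbb R)$, integration by parts gives $(\mathcal C_\gamma u)'=\mathcal C_\gamma(u'/\gamma')$. Passing to boundary values we get
$$(C_\gamma u)'=(1+\mu')\,C_\gamma\bigl(u'/(1+\mu')\bigr).$$
So $C_\gamma-C_0$ has norm $O(\eta)$ on $W^{1,q}$ and, by interpolation, on $W^{s,q}$. Choose $\eta$ so that $C_{\gamma_2}-C_{\gamma_1}$ has norm less than $1$ on both $L^p$ and $W^{s,q}$.

Taking boundary values in the two hypotheses and subtracting gives
$$(I+C_{\gamma_2}-C_{\gamma_1})k=N_2\circ\gamma_2-N_1\circ\gamma_1 .$$
The right side is Hölder continuous with an exponent greater than $s$. At infinity it is $O(|x|^{-1})$, with derivative $O(|x|^{-2})$. So it lies in $L^p\cap W^{s,q}$. The Neumann series converges to $k$ in $L^p$, and it also converges in $W^{s,q}$. This completes the proof.

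**Proposition 5.2.** *Let $bD$ be tame. Let $v$ be continuous on $\overline D$ and smooth on $D$, with $\overline\partial v$ bounded. Suppose that, for each vertical line $\ell$, $v$ takes finitely many values on $\ell\cap bD$ and has equal values at the two ends of each component of $\ell\cap D$. Then $m(v(bD))=0$.*

**Proof.** The vertical lines that contain nonregular points contribute countably many values. So it suffices to show that each point of $bD$ on any other line $\{x=x_0\}$ has a neighbourhood in $bD$ whose image has zero area.

Near a regular point, $D$ lies on exactly one side of the graph. Hence our point is an end of a component of $D\cap\{x=x_0\}$. Let $\zeta_1$ be the lower and $\zeta_2$ the upper end. Near $\zeta_j$ parametrize $bD$ by $\gamma_j(x)=x+iA_j(x)$. For $x$ in a small interval $J$ about $x_0$, the open segment from $\gamma_1(x)$ to $\gamma_2(x)$ lies in $D$. Thus
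$$h(x):=v(\gamma_1(x))=v(\gamma_2(x))\qquad(x\in J).$$
Let $\eta$ be as in Proposition 5.1 for $p=q=2$, $s=3/4$. Shrink $J$ and continue $\gamma_j|J$ linearly so that both curves are $\eta$-flat.

Choose a smooth $\chi$, equal to $1$ near $x_0$, with sufficiently small support in $J$, and put $k=\chi h$. Choose smooth functions $\chi_j$ supported near $\zeta_j$ with $\chi_j\circ\gamma_j=\chi$. Green's formula, applied to slightly shifted graphs and followed by a passage to the limit, gives
$$\frac1{2\pi i}\int_{bD}\frac{\chi_jv}{\zeta-z}\,d\zeta=\frac1\pi\int_D\frac{\overline\partial(\chi_jv)}{\zeta-z}\,dm(\zeta)\qquad(z\notin\overline D\cap\operatorname{supp}\chi_j). \tag{5.1}$$
For $j=1$ this applies below $\gamma_1$, and the left side is $\mathcal C_{\gamma_1}k$. For $j=2$ it applies above $\gamma_2$, and the left side is $-\mathcal C_{\gamma_2}k$. The right side is the Cauchy transform of a bounded function with compact support, so it is Hölder continuous with every exponent less than $1$. By Proposition 5.1, $k\in W^{3/4,2}$.

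For an interval $I$, the Sobolev embedding and scaling give
$$(\operatorname{diam}k(I))^2\le C|I|^{1/2}\int_I\int_I\frac{|k(x)-k(x')|^2}{|x-x'|^{5/2}}\,dx\,dx'.$$
Summing over finer and finer partitions of $J$ we get $m(k(J))=0$. This completes the proof.

## 6. The space $V$ and an estimate

**Proposition 6.1.** *Let $v$ and $\tilde v$ be continuous on $\overline D$ and equal on $bD$. Let $v$ be smooth on $D$ with $\overline\partial v\in L^2(D)$. If $m(\tilde v(\overline D))=0$, then $\|\partial v/\partial y\|\le2\|\overline\partial v\|$.*

**Proof.** Put $E=\tilde v(\overline D)$. The Brouwer degree depends only on boundary values, so $\deg(v,D,w)=\deg(\tilde v,D,w)=0$ for $w\notin E$. Let $\rho$ be continuous with compact support in $\mathbb C\setminus E$. Then $\rho\circ v$ has compact support in $D$, and
$$\int_D(\rho\circ v)\bigl(|\partial v|^2-|\overline\partial v|^2\bigr)dm=\int\rho(w)\deg(v,D,w)\,dm(w)=0 .$$
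Let $\rho\ge0$ increase to the characteristic function of $\mathbb C\setminus E$. We find that $|\partial v|^2$ and $|\overline\partial v|^2$ have the same integral over $D\setminus v^{-1}(E)$.

On $D\cap v^{-1}(E)$ these two functions agree almost everywhere, because $m(E)=0$ and $v$ is a local diffeomorphism wherever they differ. So $\|\partial v\|=\|\overline\partial v\|$. Since $\partial v/\partial y=i(\partial v-\overline\partial v)$, the proof is complete.

Now let $f$ be as in Theorem 2.1 or 2.2, and let $P$ be admissible. Extend $f$ continuously to $\mathbb C$, preserving the Hölder condition in case (ii). For $|t|\le r$ let $g(\cdot,t)$ be the holomorphic extension of $f(\cdot+it)$ from $bD$. By the maximum principle, $g$ is continuous on $\overline D\times[-r,r]$.

For a piece $S$ and $\psi\in C_c^\infty(R_S)$ define
$$T_S\psi(\zeta)=1_S(\zeta)\int_{-r}^rg(\zeta,t)\psi(\zeta+it)\,dt\qquad(\zeta\in\overline D).$$
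The integral vanishes unless $\operatorname{Re}\zeta$ lies in a compact subset of $J_S$, and $1_S$ is locally constant on $P\cap\{x\in J_S\}$. So $v=T_S\psi$ is continuous on $\overline D$ and smooth on $D$, and
$$\overline\partial T_S\psi=T_S\overline\partial\psi. \tag{6.1}$$
On $bD$ the function $v$ agrees with
$$\tilde v(\zeta)=1_S(\zeta)\int_{\mathbb R}(f\psi)(\operatorname{Re}\zeta+iy)\,dy .$$
This function is continuous on $P$ and constant on vertical segments in $P$. In particular it takes finitely many values on each vertical line.

Let $V$ be the linear span of all the functions $T_S\psi$. Taking linear combinations, we attach a function $\tilde v$ with these properties to each $v\in V$. On $\overline D$ it is determined by $v$, since every point of $D$ is joined to $bD$ by a vertical segment in $\overline D$. For the same reason $\tilde v(\overline D)=v(bD)$.

**Proposition 6.2.** *In each of the cases* (i), (ii), (iii),
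$$\|v-\tilde v\|\le8r\,\|\overline\partial v\|\qquad(v\in V).$$

**Proof.** Each component of the intersection of $D$ with a vertical line is shorter than $2r$. On it $\tilde v$ is constant, and $v-\tilde v$ vanishes at its ends. Hence $\|v-\tilde v\|\le2r\|\partial v/\partial y\|$, and it suffices to prove that $\|\partial v/\partial y\|\le4\|\overline\partial v\|$.

In case (i) this follows from Propositions 5.2 and 6.1.

In case (ii), on each square of $P$ the function $\tilde v$ depends only on $x$ and is Hölder continuous with an exponent greater than $1/2$. So its range has zero area, and Proposition 6.1 applies.

In case (iii), $P$ is a rectangle, so $\tilde v$ depends only on $x$. Put
$$v^*(\zeta)=\overline{v(\overline\zeta)},\qquad v_1=\frac{v+v^*}2,\qquad v_2=\frac{v-v^*}{2i}.$$
Then $\|\overline\partial v_j\|\le\|\overline\partial v\|$. On $bD$ the functions $v_1,v_2$ agree with the real functions $\operatorname{Re}\tilde v$, $\operatorname{Im}\tilde v$. So Proposition 6.1 applies to both. Since $v=v_1+iv_2$, the proof is complete.

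Assumptions (i), (ii), (iii) will enter only through this estimate.

## 7. Integrals along vertical segments

**Proposition 7.1.** *If $B_0$ is a block, $\zeta_0\in D\cap B_0$ and $\zeta_0+it\in R_{B_0}$, then $g(\zeta_0,t)=f(\zeta_0+it)$.*

**Proof.** Write $\zeta_0=x_0+iy_0$. The set $D\cap B_0$ is open. Let $\varepsilon$ be so small that it contains the closure of $\Delta(\zeta_0,\varepsilon)$, and put $\Sigma=\{|x-x_0|\le\varepsilon\}$.

For $v\in V$ let $\Lambda_\varepsilon(v)$ be the mean value of $v-\tilde v$ over $\Delta(\zeta_0,\varepsilon)$. By Proposition 6.2, $|\Lambda_\varepsilon(v)|\le(8r/\varepsilon)\|\overline\partial v\|$. By the Hahn–Banach theorem there is a $\phi\in L^2(D)$ with $\|\phi\|\le8r/\varepsilon$ such that
$$\Lambda_\varepsilon(v)=\int_D\phi\,\overline\partial v\,dm\qquad(v\in V).$$
For each piece $S$ put
$$U_S(z)=\int\phi(z-it)\,g(z-it,t)\,dt,$$
where the integral is over those $t\in[-r,r]$ for which $z-it\in S\cap D$. By Fubini's theorem $U_S$ is defined almost everywhere, and
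$$\int_{\mathbb C}|U_S|\,dm\le C/\varepsilon \tag{7.1}$$
with $C$ independent of $\varepsilon$. For a block $B$, the function $U_B$ vanishes outside $\{x\in J_B\}$. For a star $S$, the function $U_S$ is almost everywhere the sum of the $U_B$ over the blocks of $S$. By (6.1) and Fubini's theorem,
$$\Lambda_\varepsilon(T_S\psi)=\int U_S\,\overline\partial\psi\,dm\qquad(\psi\in C_c^\infty(R_S)). \tag{7.2}$$
The left side is zero if $S$ does not contain $B_0$, and also if the support of $\psi$ misses $\Sigma$. By Weyl's lemma, $U_S$ is holomorphic on $R_S$ if $B_0\not\subset S$, and on $R_S\setminus\Sigma$ otherwise. Here we identify functions that agree almost everywhere.

We claim that
$$U_{B_0}=0\quad\text{on }R_{B_0}\setminus\Sigma. \tag{7.3}$$
Let $\sigma_0$ be either of the two joints adjacent to $B_0$. If $B_0\not\subset S$, put $R'_S=R_S$. Otherwise let $R_S'$ be the part of $R_S\setminus\Sigma$ on the same side of $\Sigma$ as $\sigma_0$. In both cases $R_S'$ is an open rectangle on which $U_S$ is holomorphic.

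Delete the edge $B_0$ from the graph of Section 4, and let $\mathcal T$ be the component containing $\sigma_0$. It is a finite tree which does not contain the other end of $B_0$. For a vertex $\sigma\ne\sigma_0$ of $\mathcal T$, let $B_\sigma$ be the first edge on the path from $\sigma$ to $\sigma_0$. Put $B_{\sigma_0}=B_0$. We prove that $U_{B_\sigma}=0$ on $R'_{B_\sigma}$ by induction, starting with the vertices farthest from $\sigma_0$.

Let $S$ be the star of $\sigma$. Every block $B\neq B_\sigma$ of $S$ is $B_{\sigma'}$ for a vertex $\sigma'$ farther from $\sigma_0$. So $U_B=0$ on $R_B$ and, by (4.1), on $R_S$. Thus $U_S=U_{B_\sigma}$ on $R_S$. In particular, $U_S$ vanishes on the open half of $R_S$ which does not lie over $J_{B_\sigma}$. This half is contained in $R_S'$, so $U_S=0$ on $R'_S$. Hence $U_{B_\sigma}$ vanishes on the nonempty open set $R'_S\cap R'_{B_\sigma}$, and therefore on $R'_{B_\sigma}$. This finishes the induction. The two choices of $\sigma_0$ together give (7.3).

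Now let $\theta$ be smooth with compact support in $(d_{B_0}-r,\ c_{B_0}+r)$. Let $\chi\in C_c^\infty(J_{B_0})$ equal $1$ near $x_0$, and put
$$\psi(x+iy)=\chi(x)\Bigl[\theta(y)-i(x-x_0)\theta'(y)-\tfrac12(x-x_0)^2\theta''(y)\Bigr].$$
For $x$ near $x_0$ we have $\overline\partial\psi=-\frac i4(x-x_0)^2\theta'''(y)$, which is $O(\varepsilon^2)$ on $\Sigma$. The function $v=T_{B_0}\psi$ does not depend on $\varepsilon$, and (7.1)–(7.3) give $\Lambda_\varepsilon(v)=O(\varepsilon)$. Letting $\varepsilon\to0$ we obtain
$$0=(v-\tilde v)(\zeta_0)=\int\bigl[g(\zeta_0,t)-f(\zeta_0+it)\bigr]\theta(y_0+t)\,dt .$$
Since $\theta$ is arbitrary, the proof is complete.

## 8. Completion of the proofs of Theorems 2.1, 2.2 and 2.3

**Proof of Theorem 2.2.** Put $F_t(z)=g(z-it,t)$ for $z\in\overline D+it$. Let $|t_0|<r$. By Propositions 4.1 and 7.1 there is a disc $W$, relatively compact in $D+it_0$, such that $F_t=f$ on $W$ for all $t$ near $t_0$.

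Given $z\in D+it_0$, choose a domain relatively compact in $D+it_0$ which contains $z$ and $W$. It lies in $D+it$ for $t$ near $t_0$, so $F_t(z)=F_{t_0}(z)$ by the identity theorem. Thus, for each $z$, the function $t\mapsto F_t(z)$ is locally constant on the open set $\{t\in(-r,r):z\in D+it\}$.

By (2.1), no component of this set is all of $(-r,r)$. So each component has an end $t_1$ with $z\in bD+it_1$, and there $F_{t_1}(z)=f(z)$. By the continuity of $g$, $F_t=f$ on $D+it$ whenever $|t|<r$. These domains cover $G$, which completes the proof.

**Proof of Theorem 2.1.** The preceding argument applies in all three cases, so $f$ is holomorphic on $G$. It remains to pass to $\operatorname{Int}K$.

Let $E$ be the set of values of $\operatorname{Re}\zeta$ at its local extrema on $\overline D$, strict or not. Each of them is the maximum or minimum of $\operatorname{Re}\zeta$ on the intersection of $\overline D$ with a rational disc. So $E$ is countable.

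Let $\zeta\in\overline D$ and $\operatorname{Re}\zeta\notin E$. Arbitrarily near $\zeta$ there are points of $D$ on both sides of the vertical line through $\zeta$. As $D$ is a Jordan domain, $\zeta$ has arbitrarily small neighbourhoods whose intersections with $D$ are connected. So $D$ meets that line arbitrarily near $\zeta$. Consequently $\zeta+it\in G$ for $|t|<r$.

Now let $z\in K\setminus G$ and $\operatorname{Re}z\notin E$. By what we have just shown, the segment $z+i[-r,r]$ meets $\overline D$ only at its ends. By the disjointness assumption it does so at exactly one end. An arbitrarily small vertical shift therefore makes the segment miss $\overline D$, so $z\notin\operatorname{Int}K$.

Let $Y$ be the set of points of $\operatorname{Int}K$ near which $f$ is not holomorphic. It is relatively closed and lies on countably many vertical lines. If it were nonempty, Baire's theorem would give a disc in $\operatorname{Int}K$ whose intersection with $Y$ is nonempty and lies on one line. Since $f$ is continuous, this contradicts Morera's theorem. The proof is complete.

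**Proof of Theorem 2.3.** Let the strip be $\{\alpha\le x\le\beta\}$, and let $g_t\in H^p(D)$ be the extensions. For $\theta\in C_c^\infty(\mathbb R)$ put
$$h_\theta(x)=\int f(x+iy)\theta(y)\,dy,\qquad v(\zeta)=\int g_t(\zeta)\,\theta(\operatorname{Im}\zeta+t)\,dt .$$
On $bD$ we have $v=h_\theta\circ\operatorname{Re}\in L^p(bD)$. We first show that $h_\theta$ agrees almost everywhere with a continuous function on $[\alpha,\beta]$.

Green's formula holds for the product of an $H^p$ function and a smooth function. Integrating in $t$ shows that (5.1) holds for $v$. By a theorem of Hardy and Littlewood [Du], $H^p(D)$ embeds continuously in $L^{2p}(D)$, so $\overline\partial(\chi_jv)\in L^{2p}(D)$. Hence the right side of (5.1) is Hölder continuous with exponent $1-1/p$. Fix $0<s<1-1/p$ and $q>1/s$. Applying Proposition 5.1 as in the proof of Proposition 5.2, we see that $h_\theta$ has a continuous representative near each point of $(\alpha,\beta)$.

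Near the leftmost point of $bD$, the curvature assumption makes $\tau=\pm\sqrt{x-\alpha}$ a regular $C^1$ parameter. So $bD$ has there a positively oriented regular $C^1$ parametrization $\gamma$ with $\operatorname{Re}\gamma(\tau)=\alpha+\tau^2$. Restrict it to a small interval about $0$ and continue it linearly to an $\eta$-flat curve.

Let $\chi(x)$ be a cutoff with sufficiently small support, equal to $1$ near $\alpha$. The function $k(\tau)=(\chi h_\theta)(\alpha+\tau^2)$ is even and lies in $L^p$. Put $\gamma_1(\tau)=\gamma(\tau)$ and $\gamma_2(\tau)=\gamma(-\tau)$. The right side of $\gamma_1$ is the left side of $\gamma_2$. There $\mathcal C_{\gamma_1}k=-\mathcal C_{\gamma_2}k$ is given by (5.1) with the cutoff $\chi\circ\operatorname{Re}$. By Proposition 5.1, $k$ has a continuous representative. The point $\beta$ is treated in the same way.

The map $\theta\mapsto h_\theta$ is continuous from $C_c^\infty(\mathbb R)$ to $L^1[\alpha,\beta]$. By the closed graph theorem it is continuous into $C[\alpha,\beta]$. Therefore
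$$f_\theta(x+iy)=\int f(x+iy+iu)\theta(u)\,du=h_{\theta(\cdot-y)}(x)$$
agrees almost everywhere with a continuous function $\tilde f_\theta$ on the closed strip.

For almost every $t$, $\tilde f_\theta(\cdot+it)|bD$ is the boundary function of $\int g_{t+u}\theta(u)\,du\in H^p(D)$. Being continuous, it extends holomorphically from $bD$. By uniform convergence this holds for every $t$. By Theorem 2.1, $\tilde f_\theta$ is holomorphic on the open strip. As $\theta$ runs through an approximate identity, $f_\theta\to f$ in $L^1_{\rm loc}$. This completes the proof.

## 9. An arc of positive area and the proof of Theorem 2.4

The examples come from functions continuous on the sphere and holomorphic off an arc. Such functions were studied by Browder and Wermer [BW], whose work is already invoked in [G1] in connection with rotation invariant families. Our task is to control the smoothness of $bD$, or that of $f$.

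**The arc.** We use a variant of Osgood's arc [O], ordered like Hilbert's curve. Put
$$l_n=\tfrac12(2^{-n}+2^{-4n/3}),\qquad e_n=l_n-2l_{n+1}=\tfrac12(1-2^{-1/3})\,2^{-4n/3}<l_{n+1}.$$
A square of generation $n$ has side $l_n$ and two adjacent vertices called its entry and its exit. We start with the unit square, with entry $0$ and exit $1$.

Given a square of generation $n$, place it by an isometry as $[0,l]^2$, $l=l_n$, with entry $0$ and exit $l$. Its children are the four corner squares of side $a=l_{n+1}$. Their entries and exits are, in order,
$$(0,\ ia),\quad (i(l-a),\ a+i(l-a)),\quad (l-a+i(l-a),\ l+i(l-a)),\quad (l+ia,\ l).$$
Join the exit of each of the first three children to the entry of the next by a segment, called a *bridge*. Each bridge has length $e_n$ and prolongs a side of each of the two children it joins. Among the seven parts so obtained, any two nonconsecutive ones are at distance at least $e_n$.

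Give the unit square the parameter interval $[0,1]$. Divide the interval of a square of generation $n$, which has length $l_n^2$, into seven intervals. Those of the children have length $l_{n+1}^2$. The other three are equal and are mapped affinely onto the bridges, with speed $3/(l_n+2l_{n+1})\in[1,3\cdot2^n]$.

By continuity this defines an injective path $\gamma$ on $[0,1]$. Put $\gamma(s)=s$ on the *end segments* $[-1,0]$ and $[1,2]$, and let $\Gamma=\gamma([-1,2])$. Then $m(\Gamma)=\lim4^nl_n^2=1/4$. For $s<s'$, $z=\gamma(s)$ and $z'=\gamma(s')$ we claim that
$$|z-z'|\le C|s-s'|^{1/2}, \tag{9.1}$$
$$|s-s'|\le C|z-z'|,\qquad \operatorname{diam}\gamma([s,s'])\le C|z-z'|^{3/4}. \tag{9.2}$$

For (9.1) we may assume that $s,s'\in[0,1]$ and $l_{n+1}^2\le s'-s<l_n^2$. Then $\gamma([s,s'])$ is covered by at most two squares of generation $n$ and one earlier bridge. So $|z-z'|\le 2\sqrt2\,l_n+3\cdot2^nl_n^2\le Cl_{n+1}$.

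The estimates (9.2) hold if $z,z'$ lie in one square of generation $n$ and $|z-z'|\ge e_n$. Looking at the smallest square containing both points, we get them when the points lie in nonconsecutive parts of it. We also get them when one point is the entry or exit of a square containing the other. They are clear for points on one bridge, or on the end segments.

In the remaining case one point lies on a bridge or end segment, and the other in a square attached to it at a vertex $o$. The angle $zoz'$ is at least $\pi/2$, so $|z-o|$ and $|z'-o|$ do not exceed $|z-z'|$. Adding the estimates for $z,o$ and for $o,z'$ gives (9.2).

**The conformal map.** Let $\omega$ map $\Delta$ conformally onto the complement of $\Gamma$ in the sphere. By Carathéodory's theorem it extends continuously to $\overline\Delta$. We normalize it so that $\omega(-1)=-1$ and $\omega(1)=2$. It then maps the closed upper and lower semicircles homeomorphically onto $\Gamma$. By reflection, $\omega$ is holomorphic near $\pm1$. It is also holomorphic, with nonzero derivative, near the preimages of interior points of bridges and end segments.

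We show that for nearby $\zeta,\zeta'\in b\Delta$,
$$|\omega(\zeta)-\omega(\zeta')|\le C\bigl(\log(1/|\zeta-\zeta'|)\bigr)^{-3/2}. \tag{9.3}$$
We may assume that $\zeta$ lies outside fixed neighbourhoods of $\pm1$. For small $\rho$ let $d(\rho)$ be the diameter of $\omega(\Delta\cap\Delta(\zeta,\rho))$, which is uniformly bounded. Let $L(\rho)$ be the length of $\omega(\Delta\cap b\Delta(\zeta,\rho))$. The boundary of the first set consists of this curve and the subarc of $\Gamma$ between its ends. So $d(\rho)\le CL(\rho)^{3/4}$ by (9.2). The length–area inequality now gives
$$d(\rho^2)^{8/3}\log\frac1\rho\le C\int_{\rho^2}^\rho L(\tau)^2\frac{d\tau}\tau\le C\,m\bigl(\omega(\Delta\cap\Delta(\zeta,\rho))\bigr)\le C\,d(\rho)^2 .$$
Thus $u(\rho)=d(\rho)(\log(1/\rho))^{3/2}$ satisfies $u(\rho^2)\le Cu(\rho)^{3/4}$. By iteration $u$ is bounded, uniformly in $\zeta$. This proves (9.3).

**The domain and the function.** By a theorem of Uy [U], for every compact set of positive area there is a nonconstant bounded Lipschitz function on $\mathbb C$ which is holomorphic off the set. Let $\Phi$ be such a function for $\Gamma$. By the maximum principle, $\Phi|\Gamma$ is not constant.

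**Proposition 9.1.** *Let $\xi:\Gamma\to[\alpha,\beta]$ be a homeomorphism such that $X=\xi\circ\omega$ is Dini continuous on $b\Delta$. Then there is a homeomorphism $Z$ of $\overline\Delta$ onto the closure of a Jordan domain $D$, holomorphic on $\Delta$, with $\operatorname{Re}Z=X$ on $b\Delta$. The function $f(z)=\Phi(\xi^{-1}(\operatorname{Re}z))$ extends holomorphically from every $bD+it$.*

**Proof.** The conjugate of a Dini continuous function is continuous [Ga, Ch. III]. So there is a $Z$, continuous on $\overline\Delta$ and holomorphic on $\Delta$, with $\operatorname{Re}Z=X$ on $b\Delta$.

The function $X$ takes the values $\alpha,\beta$ once, and each $c\in(\alpha,\beta)$ twice. Transfer $Z$ to the upper half-plane so that the two points where $X=c$ become $0$ and $\infty$. Then $(X(s)-c)/s$ has a constant sign on $\mathbb R\setminus\{0\}$. Integrate $(Z(s)-c)/s$ around the upper half of the annulus $\{\rho<|s|<1/\rho\}$, take real parts, and let $\rho\to0$. We get
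$$\pi\bigl(\operatorname{Im}Z(\infty)-\operatorname{Im}Z(0)\bigr)=\int_{\mathbb R}\frac{X(s)-c}s\,ds\ne0 .$$
So $Z$ is injective on $b\Delta$. By the argument principle it maps $\overline\Delta$ homeomorphically onto the closure of a Jordan domain $D$.

The function $\Phi\circ\omega\circ Z^{-1}$ is continuous on $\overline D$ and holomorphic on $D$. At $\zeta\in bD$ it equals $f(\zeta)=f(\zeta+it)$. This completes the proof.

**Proof of Theorem 2.4.** For (b) take $\xi=\gamma^{-1}$. By (9.2) and (9.3), $X$ is Dini continuous. By (9.1), $f(z)=\Phi(\gamma(\operatorname{Re}z))$ is Hölder continuous with exponent $1/2$.

For (a), let $\xi_0$ vanish on $\Gamma\setminus(3/2,2]$, be smooth on $[1,2]$, and have positive derivative on $(3/2,2]$. Then $X_0=\xi_0\circ\omega$ is smooth on $b\Delta$. It is the real part of the boundary values of a holomorphic function $Z_0\in C^\infty(\overline\Delta)$. The tangential derivative of $X_0$ vanishes only where $X_0$ attains its maximum or minimum. At those points the normal derivative of $\operatorname{Re}Z_0$ is nonzero by Hopf's lemma. So $Z_0'\ne0$ on $b\Delta$.

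Choose closed segments $\Gamma_n$, $n\ge1$, in the interiors of bridges or end segments, so that every subarc of $\Gamma$ contains one of them. Let $\xi_n$ be nondecreasing along $\Gamma$, equal to $0$ before $\Gamma_n$ and to $1$ after it, and smooth along the bridge or end segment containing $\Gamma_n$. Then $X_n=\xi_n\circ\omega\in C^\infty(b\Delta)$. Put
$$\xi=\xi_0+\varepsilon\sum_{n\ge1}\frac{2^{-n}\,\xi_n}{\|X_n\|_{C^{n+1}}}.$$
This function is continuous and strictly increasing along $\Gamma$. The function $X=\xi\circ\omega$ is smooth, and $\|X-X_0\|_{C^2}\le\varepsilon$. So the map $Z$ of Proposition 9.1 is smooth on $\overline\Delta$, and $Z'\neq0$ on $b\Delta$ if $\varepsilon>0$ is small. Hence $bD$ is of class $C^\infty$. The proof is complete.

## 10. Remarks

Theorem 2.2 also applies to rotations and dilations. Let $\Omega$ be a Jordan domain with piecewise real analytic boundary and $0\notin\overline\Omega$, and let $\lambda\in\mathbb C\setminus\{0\}$. Suppose that the sets $e^{\lambda t}\overline\Omega$, $|t|\le r$, have no common point. Then a continuous function which extends holomorphically from their boundaries is holomorphic on the union of their interiors. To see this, substitute $z=e^{-i\lambda\zeta}$.

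One might hope for a theorem covering all smooth families of curves; compare the comments in [A]. There is no such theorem, even near the translates of a circle.

**Proposition 10.1.** *For each $k\ge1$ there are conformal maps $\varphi_t$ of a neighbourhood of $\overline\Delta$, depending smoothly on $t\in\mathbb R$ and arbitrarily close to $\zeta+it$ in $C^k(\overline\Delta\times\mathbb R)$, and a real analytic, nowhere holomorphic function on $\mathbb C$ which extends holomorphically from every curve $\varphi_t(b\Delta)$.*

**Proof.** We use the fact, familiar from the theory of quadrature domains, that $\overline z$ extends meromorphically into a rational conformal image of the disc. Let $\chi_j(t)=\chi(t-j/4)$, $j\in\mathbb Z$, be a smooth partition of unity with $\operatorname{supp}\chi\subset(-1/4,1/4)$. For $n\ge3$ put $\lambda_j=i(j/4-t)$ and
$$E_j(\zeta)=\frac{\overline\lambda_j^{\,n}(\zeta-\lambda_{j-1})(\zeta-\lambda_{j+1})(\zeta-\lambda_j)^{n-2}}{(\overline\lambda_j\zeta-1)^n},\qquad \varphi_t(\zeta)=it+\zeta\sum_j\chi_j(t)\bigl(1-E_j(\zeta)\bigr).$$
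If $|\lambda_j|\le1/4$ and $|\zeta|\le5/4$, then $|\overline\lambda_j(\zeta-\lambda_j)/(\overline\lambda_j\zeta-1)|\le6/11$. So, as $n\to\infty$, the difference $\varphi_t(\zeta)-\zeta-it$ and each of its derivatives tend to $0$ uniformly for $|\zeta|\le5/4$, $t\in\mathbb R$. In particular, $\varphi_t$ is conformal for large $n$.

On $b\Delta$ the function $\overline{E_j}$ agrees with a rational function $E_j^*$. If $\lambda_j\ne0$, its only pole is $\lambda_j$, of order at most $n$, and $E_j^*(0)=1$. If $\lambda_j=0$, then $E_j^*=0$. In both cases $(1-E_j^*)/\zeta$ has no pole other than $\lambda_j$. So $\overline{\varphi_t}|b\Delta$ extends meromorphically to $\Delta$, with poles of order at most $n$, located only at those $\lambda_j$ for which $\chi_j(t)\neq0$.

Any two such indices differ by at most $1$, so $\varphi_t(\lambda_j)=it+\lambda_j=ij/4$ for each of them. The function $\sinh(4\pi z)$ vanishes at these points. Hence $f(z)=\overline z\,\sinh^n(4\pi z)$ extends holomorphically from $\varphi_t(b\Delta)$. This completes the proof.

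This family is not real analytic in $t$, so there is no conflict with the theorem of [A].

We do not know an exact description of the Jordan curves for which the conclusion of Theorem 2.1 holds for all continuous $f$. It is necessary that no nonconstant continuous function of $\operatorname{Re}z$ extend holomorphically from the curve. Whether this is sufficient remains open.
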